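# The Exact Price of Anarchy of Sequential First-Price Auctions with Unit-Demand Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** When items are sold one at a time by first-price auctions to unit-demand bidders, every pure subgame-perfect equilibrium obtains half of the optimal welfare. For mixed and Bayes-Nash equilibria, the price of anarchy has been known since 2012 to be at most $2e/(e-1)\approx 3.164$, with no example above $2$. We show that it is exactly $\Gamma\approx 3.146$, the root of $\Gamma=2+\ln\Gamma$ above one. We first bound the inefficiency of an equilibrium by comparing the thresholds in its bid distribution with its revenue. We then construct equilibria that attain the worst case of this bound. They have complete information and use no weakly dominated bid in any round. If bidders never bid above their marginal values, the price of anarchy under complete information falls to exactly $\Gamma_0\approx 2.188$.

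## 1 Introduction

Goods are often sold in a sequence of separate auctions, and the price of anarchy measures how much welfare this can lose. For the one-shot first-price auction the answer is known exactly, both for a single item [10] and for simultaneous sales to submodular bidders [4, 13]. A sequence is harder to analyze, because a bid in one round changes how opponents act in later rounds.

The main positive results concern unit-demand bidders. Paes Leme, Syrgkanis and Tardos [11] proved a bound of $2$ for pure subgame-perfect equilibria and $4$ for mixed ones. Syrgkanis and Tardos [12] improved the latter to $2e/(e-1)$, extended it to independent private values, and later derived it from a general composition theorem [13]. Adding additive bidders to the market already makes the loss unbounded [6]. To our knowledge, no unit-demand example with ratio above $2$ has been given. It has therefore been open whether mixed or Bayesian equilibria are any worse than pure ones.

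We settle this question, and state our upper bound in the form used by Hoy, Nekipelov and Syrgkanis [9], which builds on the covering framework of [8]. They study one-shot, single-dimensional auctions. Their idea is to measure, in the bid distribution, the thresholds that bidders face relative to the revenue, and to tune a best-response argument to this ratio without recovering any values. We prove a bound of this form for sequential auctions, with a worst case of $\Gamma\approx3.146$. This improvement is small, but the argument also specifies the prices and payments of a worst-case equilibrium. Our main contribution is to construct that equilibrium, raising the lower bound from at most $2$ to $\Gamma$. The same method gives the exact ratio $\Gamma_0\approx2.188$ for complete information without overbidding.

Several ingredients come from earlier work. The bluffing deviation is from [12], and the price distribution that leaves a bidder indifferent also underlies [4]. Our equilibria use three devices from repeated games: promised utilities [1], compensation that makes a player willing to randomize [7], and an endgame with two equilibria [2]. The constants $3.146$ and $2.188$ have appeared in bounds for the uniform-price auction [5, 3].

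## 2 Preliminaries

There are $n$ bidders and $m$ items, sold in the order $1,\dots,m$. Bidder $i$ has value $v_{ij}\ge0$ for item $j$ and value $\max_{j\in S}v_{ij}$ for a set $S$. Her utility is her value minus her payments. Her *marginal value* for $j$ is $(v_{ij}-a)^+$, where $a$ is the value of what she already holds. The types $v_i=(v_{ij})_j$ are independent across bidders. Under *complete information* they are deterministic.

In each round every bidder submits a nonnegative bid or abstains. The highest bidder wins and pays her bid, with ties broken by a fixed order on bidders. If all abstain, the item is unsold. The bids are then announced.

For a strategy profile, let $\mathrm{Wel}$, $\mathrm{Rev}$ and $\mathrm{Util}$ be the expected welfare, revenue and total bidder utility, so that $\mathrm{Wel}=\mathrm{Util}+\mathrm{Rev}$. Let $\mathrm{Opt}<\infty$ be the expected value of a maximum-weight matching of bidders to items. A bidder can always abstain, so every equilibrium satisfies
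$$\mathrm{Rev}\le \mathrm{Wel}. \tag{1}$$

**Price of anarchy.** The price of anarchy is the supremum of $\mathrm{Opt}/\mathrm{Wel}$ over all instances and all Bayes-Nash equilibria, possibly mixed. Our lower bounds use subgame-perfect equilibria under complete information. They therefore also apply to perfect Bayesian equilibria.

**Undominated equilibria.** A bidder's *continuation payoff* at a history is the expected increase in her value, minus her expected payments, from then on. Given a strategy profile, each history defines a one-shot *round game*. Its payoffs are the gain in the current round plus the continuation payoff afterwards. The horizon is finite, so a profile is subgame perfect if it plays a Nash equilibrium in every round game.

We call such an equilibrium *undominated* if, in every round game, it uses only bids that no mixed bid weakly dominates. A bid is undominated in either of two cases:

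- It is the unique best response to some distribution of opposing bids.
- It is a best response to every profile of opposing bids. We call such a bid *safe*.

## 3 Thresholds in a Sequential Auction

Fix an equilibrium and let $\mathcal D$ be the distribution of the matrix of bids $(b_{ij})$. Let $\tau_{ij}=\max_{k\ne i}b_{kj}$, counting an abstention as $0$.

**Definition 1 (Thresholds).** The average threshold of bidder $i$ for item $j$ is $T_{ij}=\mathbf E_{\mathcal D}[\tau_{ij}]$. The total threshold is
$$\mathbf T=\max_{M}\sum_{(i,j)\in M}T_{ij},$$
where $M$ ranges over matchings of bidders to items.

Both $\mathbf T$ and $\mathrm{Rev}$ are functions of $\mathcal D$ alone. Since $\tau_{ij}$ is at most the price of item $j$, we always have
$$\mathbf T\le\mathrm{Rev}. \tag{2}$$

**What do the bids reveal?** In a one-shot auction, the bid distribution tells us what any alternative bid would have earned. In a sequence, it says nothing about how opponents react to unexpected play. The threshold $T_{ij}$ is available to bidder $i$ only if she behaves as expected until round $j$, and doing so may cost her money. Our bound must account for this cost.

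## 4 Bounding the Price of Anarchy by Thresholds

We begin with a single round and then pass to the whole sequence.

### 4.1 Example: A Single Round

For $\theta\in(0,1)$, let $Y_\theta$ be the random variable on $[0,1-\theta]$ with
$$\Pr[Y_\theta\le y]=\frac{\theta}{1-y}.$$
It has an atom of mass $\theta$ at zero. Part (a) of the next lemma is the value covering inequality of [8, 9, 13]. Part (b) describes the prices that make it tight.

**Lemma 1 (Value Covering).** *Consider a bidder with marginal value $w$ for the current item, and let $\theta\in(0,1)$.*

*(a) She has a random bid, never above $w$, whose expected gain against any highest competing bid $\tau$ is at least*
$$\frac{(1-\theta)w-\tau}{\ln(1/\theta)}.$$

*(b) If the highest competing bid is $wY_\theta$, no bid has expected gain above $\theta w$. Moreover, $\mathbf E[Y_\theta]=1-\theta+\theta\ln\theta$.*

*Proof.* For (a), she abstains if $w=0$. Otherwise she bids $b\in[0,(1-\theta)w]$ with density $1/((w-b)\ln(1/\theta))$. Integrating her gain $w-b$ over $b>\tau$ gives $((1-\theta)w-\tau)^+/\ln(1/\theta)$.

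For (b), a bid $yw$ with $y\le1-\theta$ gains at most $(1-y)w\cdot\theta/(1-y)=\theta w$. A higher bid gains at most $\theta w$ even when it wins. The mean is $\int_0^{1-\theta}(1-\theta/(1-y))\,dy$. ∎

### 4.2 Generalizing to a Sequence of Rounds

For $\mu>0$, let $\Gamma(\mu)$ be the unique root above one of
$$x=1+\mu+\ln x.$$
Write $\Gamma=\Gamma(1)=3.1461\ldots$

**Theorem 2 (Threshold Bound).** *Every Bayes-Nash equilibrium with $\mathbf T\le\mu\cdot\mathrm{Rev}$ satisfies $\mathrm{Opt}\le\Gamma(\mu)\cdot\mathrm{Wel}$. In particular, the price of anarchy is at most $\Gamma$.*

The proof is in Appendix A. It does not require that bids be announced.

**Comparison with the one-shot bound.** For one-shot auctions, the guarantee of [9] is $\mu/(1-e^{-\mu})$. Here the bidders' earlier payments must be covered as well as their thresholds, and this leads to $\Gamma(\mu)$. Both bounds can be computed from the bid distribution, and both tend to one as $\mu\to0$.

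**Comparison with smoothness.** The composition theorem of [13] states that selling to unit-demand bidders through a sequence of $(\lambda,\mu)$-smooth mechanisms is $(\lambda,\mu+1)$-smooth. The worst-case bound $\Gamma$ can also be obtained by inserting Lemma 1(a) into that theorem and optimizing $\theta$. The next section shows that this conclusion cannot be improved.

## 5 An Equilibrium That Attains the Bound

**Theorem 3 (Matching Lower Bound).** *For every $\gamma<\Gamma$ there is a complete-information instance with an undominated subgame-perfect equilibrium in which $\mathrm{Opt}>\gamma\cdot\mathrm{Wel}$. Hence the price of anarchy is exactly $\Gamma$.*

In this section $\theta=1/\Gamma$ and $Y=Y_\theta$. The equation $\Gamma=2+\ln\Gamma$ gives
$$\mathbf E[Y]=\theta. \tag{3}$$

The proof of Theorem 2 tells us what to build. A bidder with value $v$ for her optimal item should face the price $vY$. She should stay out of that auction because she expects a later gain of $\theta v$. That gain should merely repay what she has already spent on other bidders' optimal items. By (3), these amounts balance.

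We need a way to control the bidders' later gains. We use an *enforcer*, who sets prices by bidding against the intended winner. His own incentive comes from a small market at the end.

**Lemma 4 (Closing Market).** *Sell items $A,B,C$ in this order to bidders $x,z,E$. Bidder $x$ values $A$ and $C$ at $3$, bidder $z$ values $B$ and $C$ at $2$, and bidder $E$ values $B$ at $1$. All other values are zero. This market has two undominated subgame-perfect equilibria, with payoffs $(3,2,1)$ and $(3,1,0)$ to $(x,z,E)$.*

**The instance.** Fix $\varepsilon\in(0,1/4)$ and positive integers $L,N$. The *tree bidders* are the nodes of a complete $N$-ary tree, with leaves at level $0$ and the root at level $L$. A tree bidder $i$ at level $h$ values two items, which nobody else values:

- her *prize*, worth $v_i=N^h$;
- her *consolation*, worth $r_i=(\theta+2\varepsilon)v_i<v_i$.

The prizes are sold first, in increasing order of level. The consolations follow, and then the closing market, whose bidder $E$ is the enforcer. Tree bidders win ties against $E$.

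**Promises.** A tree bidder is *active* until she wins her prize or her consolation has been auctioned. An active bidder has a *promise* $W_i$, determined by the public history. Initially $W_i=(\theta+\varepsilon)v_i$ for a leaf and $W_i=\varepsilon v_i$ for every other node. She is *funded* if $(1-\varepsilon)W_i>\theta v_i$.

**The main phase.** This phase lasts as long as $E$ has always acted as prescribed. Bidders who are not mentioned abstain.

1. The prize of $i$ is *contested* if $i$ is funded and has a parent $k$ with $W_k+v_i\le r_k$. The parent, called the *blocker*, bids $v_iY$ using a fresh private draw of $Y$.
2. Every other prize is *priced*, and so is the consolation of an active bidder. If the owner $i$ values the item at $w$, then she and $E$ both bid $w-W_i$.
3. Nobody bids on the consolation of an inactive bidder.

Promises are updated after each round. If a blocker wins with a bid $b\in[0,(1-\theta)v_i]$, her promise increases by $b$. In every other case the blocker's promise is multiplied by $\varepsilon$. Any other active bidder keeps her promise if she acted as prescribed, and has it multiplied by $\varepsilon$ if she did not. These rules maintain $0<W_i\le r_i$.

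**The fallback phase.** Once $E$ has departed from his prescription, each tree bidder bids $0$ on her prize. She also bids $0$ on her consolation if she does not hold her prize. All other bidders abstain.

**The closing market.** The first equilibrium of Lemma 4 is played if $E$ never departed, and the second otherwise. Tree bidders abstain.

Appendix B verifies the incentives. It also shows that, for large $N$, almost every tree bidder ends with her consolation and not her prize.

## 6 Bidders Who Never Overbid

The blockers above buy items they do not value, because they are repaid later. One may wish to exclude this. Say that a profile has *no overbidding* if, at every history, each bid is at most the bidder's marginal value.

Let $\theta_0=0.1585\ldots$ be the root in $(0,1)$ of $\ln(1/\theta)=2-\theta$, and set
$$\Gamma_0=\frac{2-\theta_0}{1-\theta_0}=2.1884\ldots$$

**Theorem 5 (No Overbidding).** *Under complete information, every mixed Nash equilibrium with no overbidding satisfies $\mathrm{Opt}\le\Gamma_0\cdot\mathrm{Wel}$. For every $\gamma<\Gamma_0$, some subgame-perfect equilibrium with no overbidding has $\mathrm{Opt}>\gamma\cdot\mathrm{Wel}$.*

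The proof is in Appendix C. Earlier payments now buy real value, which strengthens the covering argument. In the tight example, each blocker pays exactly her value for the item she takes. That equilibrium withstands all deviations, including overbids, but we do not claim that it is undominated.

**What remains open.** Both lower bounds use the announcement of losing bids. We do not determine the ratio when those bids are hidden. With private values and no overbidding, our results place the ratio between $\Gamma_0$ and $\Gamma$.

## A Omitted Proofs from Section 4

**Theorem 2 (restatement).** *If $\mathbf T\le\mu\cdot\mathrm{Rev}$, then $\mathrm{Opt}\le\Gamma(\mu)\cdot\mathrm{Wel}$.*

*Proof.* Put $\theta=1/\Gamma(\mu)$ and $\ell=\ln\Gamma(\mu)$. Fix an optimal matching for each type profile. Let $x_{ij}$ be the probability that it matches $i$ to $j$.

Bidder $i$, with type $v_i$, considers the following deviation. She samples an independent type profile $v'$ from the prior. Her target $j$ is the item she receives in the optimal matching for $(v_i,v'_{-i})$. If there is none, she always abstains. Otherwise she plays the equilibrium strategy of type $v'_i$ before round $j$. In round $j$ she makes the bid of Lemma 1(a) for $w=v_{ij}$, and afterwards she abstains.

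Couple this with equilibrium play on the profile $(v'_i,v_{-i})$. The two plays agree before round $j$, and the opponents make the same bids in round $j$. The coupled play has distribution $\mathcal D$. It is independent of $(v_i,v'_{-i})$, and hence of the target.

Her expected payments before round $j$ are therefore at most her expected equilibrium payment $P_i$. Her expected threshold in the target round is $\sum_jx_{ij}T_{ij}$. If she wins the target, her final value is at least $v_{ij}$. Let $V_i$ be her expected value in the optimal matching. Her equilibrium utility then satisfies
$$u_i\ \ge\ \frac{(1-\theta)V_i-\sum_jx_{ij}T_{ij}}{\ell}-P_i .$$

The matrix $x$ is an average of matchings, so $\sum_{ij}x_{ij}T_{ij}\le\mathbf T$. Summing over bidders gives
$$\ell\cdot\mathrm{Wel}+\mathbf T\ \ge\ (1-\theta)\,\mathrm{Opt}.$$
By the hypothesis and (1), the left side is at most $(\ell+\mu)\mathrm{Wel}=(\Gamma(\mu)-1)\mathrm{Wel}$. Since $1-\theta=(\Gamma(\mu)-1)/\Gamma(\mu)$, the bound follows. By (2), we may always take $\mu=1$. ∎

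## B Omitted Proofs from Section 5

**Lemma 4 (restatement).** *The closing market has undominated subgame-perfect equilibria with payoffs $(3,2,1)$ and $(3,1,0)$.*

*Proof.* We first note that in a one-shot first-price auction with value $w$, every bid $b\in(0,w)$ is undominated. It is the unique best response to a competing bid with distribution function $(t/b)^{b/(w-b)}$ on $[0,b]$. We now work backwards.

*Round $C$.* Bidders with zero marginal value abstain, which is safe. If exactly one bidder has positive marginal value, he bids $0$, his unique best response.

Otherwise $x$ lacks $A$ and $z$ lacks $B$. Then $x$ bids $2$ and $z$ bids uniformly in $(1,2)$. The bid of $x$ is his unique best response, because $(3-b)(b-1)<1$ for $b<2$. Bidder $z$ cannot gain by winning. Their payoffs are $1$ and $0$.

*Round $B$, when $x$ holds $A$.* Bidder $z$ can get $C$ for free, so abstaining is safe for him. It is also safe for $x$. Bidder $E$ bids $0$, his unique best response.

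*Round $B$, when $x$ lacks $A$.* Now $z$ will gain nothing in round $C$, so $z$ and $E$ have one-shot first-price payoffs. Bidder $z$ bids $1$, and $E$ bids uniformly in $(0,1)$. The bid of $z$ is his unique best response, because $(2-b)b<1$ for $b<1$. Bidder $E$ cannot gain by winning. Bidder $x$ continues with $3$ if $z$ wins and with $1$ otherwise, so abstaining is safe for him.

*Round $A$.* If $x$ wins at price $b$, the payoffs are $(3-b,2,1)$. If he does not win, the continuation payoffs are $(3,1,0)$. Thus abstaining is safe for $z$ and $E$. For $x$, both bidding $0$ and abstaining are safe. These two choices give the two equilibria. ∎

**Theorem 3 (restatement).** *Undominated subgame-perfect equilibria have ratios $\mathrm{Opt}/\mathrm{Wel}$ arbitrarily close to $\Gamma$.*

*Proof.* We use the instance and strategies of Section 5. Lemma 4 covers the closing rounds, where abstaining is safe for tree bidders.

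*The fallback phase.* An owner who is told to bid $0$ has this as her unique best response. For everyone else, the item has zero marginal value and the continuation payoff does not depend on the round's outcome. Abstaining is therefore safe.

*Continuation payoffs in the main phase.* At every main-phase history, an active bidder has continuation payoff $W_i$ and an inactive bidder has $0$. This follows by backward induction. A blocker's payment is added to her promise. An owner who buys a priced item gains exactly $W_i$ and becomes inactive. Other rounds leave her promise unchanged. The enforcer's continuation payoff is $1$.

*Incentives of bidders other than the blocker.* Fix a main-phase round.

- The enforcer wins nothing by following his prescription, and continues with $1$. Any other action gives him at most $0$. His prescribed action is the unique best response.
- Bidders $x$ and $z$ do not value the item. Their continuation payoffs depend only on whether $E$ has departed, so abstaining is safe. It is also safe for inactive tree bidders.
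- An active bidder $i$ who is neither the owner nor the blocker gets $W_i$ by abstaining. She gets at most $\varepsilon W_i$ by bidding.
- The owner of a priced item gets $W_i$ from her prescribed bid. A higher bid wins at a higher price and makes her inactive. A lower bid or an abstention loses and leaves her at most $\varepsilon W_i$.
- The owner of a contested prize gets $W_i$ by abstaining. By Lemma 1(b), any bid gives her at most $\theta v_i+\varepsilon W_i$. This is less than $W_i$ because she is funded.

In the last three cases the prescribed action is the unique best response.

*Incentives of the blocker.* Let $k$ block the prize of $i$, and put $I=[0,(1-\theta)v_i]$. Every bid in $I$ gives her $W_k$, and every other action gives at most $\varepsilon W_k$. She is therefore willing to randomize as prescribed.

To see that each $b\in I$ is undominated, suppose a mixed bid $\sigma$ does at least as well as $b$ against every profile. Comparing them against the prescribed profile shows that $\sigma$ is supported on $I$.

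Next, let $i$ bid some $t<b$ while the others conform. Then $b$ earns $W_k$, no bid earns more, and bids below $t$ earn $\varepsilon W_k$. Since $t<b$ is arbitrary, $\sigma$ puts no mass below $b$.

Finally, let only $E$ depart, by bidding $0$. Then $k$ wins and pays her bid, and her fallback continuation payoff does not depend on that bid. So the mean of $\sigma$ is at most $b$. Hence $\sigma$ is the point mass at $b$.

The profile is thus an undominated subgame-perfect equilibrium.

*Welfare.* Fix $\varepsilon$ and $L$, and let $N\to\infty$. Draw an independent copy $Y_i$ of $Y$ for each non-root node $i$, to be used if her prize is contested. Let $\phi_h$ be the probability that a level-$h$ bidder is funded when her prize is sold. We have $\phi_0=1$, because $(1-\varepsilon)(\theta+\varepsilon)>\theta$.

Suppose $\phi_{h-1}\to1$, and let $k$ be at level $h$. Define
$$S_k=\frac1N\sum_{i\text{ child of }k}Y_i\cdot\mathbf 1\{i\text{ is funded when her prize is sold}\}.$$
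Whether $i$ is funded depends only on the draws of her strict descendants. The summands are therefore independent and lie in $[0,1]$. By (3), each has mean $\theta\phi_{h-1}$. Chebyshev's inequality gives $S_k\to\theta$ in probability.

On the equilibrium path, $W_k\le(\varepsilon+S_k)v_k$. With probability tending to one, $\varepsilon+S_k+1/N\le\theta+2\varepsilon$. On that event the prize of every funded child is contested, and $k$ reaches her own prize with $W_k=(\varepsilon+S_k)v_k$. This ratio $W_k/v_k$ tends to $\theta+\varepsilon$, so $\phi_h\to1$.

By induction, each prize below the root is contested with probability tending to one. The owner of a contested prize ends with value $r_i$. The prizes of each level have total value $N^L$, and the closing market adds at most $6$ to welfare. Thus
$$\mathrm{Opt}\ge(L+1)N^L,\qquad \mathrm{Wel}\le\big(L(\theta+2\varepsilon)+1+o(1)\big)N^L.$$
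Letting $N\to\infty$, then $L\to\infty$, and then $\varepsilon\to0$ gives ratios approaching $1/\theta=\Gamma$. ∎

## C Omitted Proofs from Section 6

**Theorem 5 (restatement).** *Under complete information and no overbidding, the price of anarchy is exactly $\Gamma_0$.*

Throughout this appendix $\theta=\theta_0$. Put $\ell=\ln(1/\theta)=2-\theta$ and $\lambda=(1-\theta)/\ell=1/\Gamma_0$. Then $\lambda+1/\ell=1$.

*Proof of the upper bound.* Fix an optimal matching, and suppose it gives item $j$ to bidder $i$. Let her follow the equilibrium until round $j$. At that point she holds a random value $a$ and has paid some amount $Q$. No purchase costs more than the value it adds, so $Q\le a$.

She now uses Lemma 1(a) with $w=(v_{ij}-a)^+$, and then abstains. This deviation involves no overbidding. It gives
$$u_i\ \ge\ \mathbf E\big[a-Q+\lambda(v_{ij}-a)\big]-\frac{T_{ij}}{\ell}\ \ge\ \lambda v_{ij}-\lambda\,\mathbf E[Q]-\frac{T_{ij}}{\ell}.$$
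Unmatched bidders have $u_i\ge0$. Summing and using (2),
$$\mathrm{Util}\ \ge\ \lambda\,\mathrm{Opt}-(\lambda+1/\ell)\,\mathrm{Rev}=\lambda\,\mathrm{Opt}-\mathrm{Rev}.$$
Hence $\mathrm{Wel}\ge\mathrm{Opt}/\Gamma_0$. ∎

*Proof of the lower bound.* We first generate a rounded version of $Y_\theta$ from independent bids.

*Prices.* Choose an integer $K$ with $\eta=(1-\theta)/K\le\theta^2$. For $c=0,\dots,K$, put $\alpha_c=c\eta$ and $F_c=\theta/(1-\alpha_c)$. Let $q_0=1$, and for $c\ge1$ let
$$q_c=1-\frac{F_{c-1}}{F_c}=\frac{\eta}{1-\alpha_{c-1}}\le\theta.$$
Suppose that for each $c$ one bidder independently bids $\alpha_c$ with probability $q_c$, and otherwise abstains. The highest bid $Z$ then satisfies $\Pr[Z\le\alpha_c]=F_c$. So $Z$ is distributed as $Y_\theta$ rounded up to the grid, and
$$(1-b)\Pr[Z\le b]\le\theta\qquad\text{for all }b\ge0. \tag{4}$$
Write $f_c=\Pr[Z=\alpha_c]>0$.

*The instance.* The regular bidders form generations $0,\dots,L$. Generation $0$ has $N$ bidders, each with $a_i=0$. Every later generation has $\lceil Nf_c\rceil$ bidders of *class* $c$, each with $a_i=\alpha_c$.

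Each regular bidder $i$ has her own prize, worth $1+a_i$ to her, and her own consolation, worth $\theta+a_i$. She also values every prize of the preceding generation at $a_i$. She values nothing else.

A single enforcer values every prize at $2$ and every consolation at $4$. He also values one final item at $4$, which nobody else wants.

Prizes are sold in order of generation, then the consolations, then the final item. Earlier generations win ties, and the enforcer loses all ties. He always bids $0$ on the final item. Below, bidders who are not mentioned abstain.

*The main phase.* A bidder is *ready* if she is in generation $0$ or has won a prize of the preceding generation. A prize is *contested* if its owner is ready, she is not in generation $L$, and every class of the next generation has a member who is not ready.

1. For a contested prize, the first such member of each class $c$ bids $\alpha_c$ with probability $q_c$.
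2. For any other prize, the owner and the enforcer both bid $w-\theta$, where $w\in[1,2]$ is the owner's marginal value.
3. For a consolation, the owner bids $0$ if she does not hold her prize.

This phase ends as soon as someone acts outside the support of her prescription. If exactly one bidder did so, and she is a regular bidder $i$, play moves to the phase *punishing $i$*. Otherwise it moves to the phase *punishing nobody*.

*The punishment phases.* In the phase punishing $i$, let $t$ be her current marginal value for the item on sale.

1. On another bidder's prize, the owner bids $t$, and $i$ also bids $t$ if $t>0$. Here $t\le1-\theta$.
2. On another bidder's consolation, the owner bids $0$ if she does not hold her prize.
3. On the prize or consolation of $i$, both $i$ and the enforcer bid $t$ if $t>0$.

The phase punishing nobody applies the first two rules to all owners, with $t=0$. It is permanent. The phase punishing $i$ ends only if the enforcer departs from his prescription, and play then moves to the phase punishing nobody.

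*No overbidding.* An owner's marginal value for her prize is at least $1$, so no regular bidder overbids. In the main phase the enforcer holds nothing. In the phase punishing $i$, the only item he can have won before her consolation is her prize. Whenever he bids on a prize or consolation, his marginal value is therefore at least $2$, which covers his bid.

*Incentives of the enforcer.* From any history, conforming gives him his maximum value $4$ with no further payment. This is optimal.

*Incentives during punishment.* The punished bidder faces a competing bid equal to her marginal value whenever that value is positive. Her continuation payoff is $0$, and she cannot do better.

Consider any other regular bidder $k$. At her prize, conforming gives final value $1+a_k$ at a price $t\le1-\theta$. Losing gives final value $\theta+a_k$ at no cost, which is no better. Bidding higher only costs more. At her consolation, the prescribed action is optimal.

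An extra bid on any other item cannot raise her final value. Nor can it lower the price of her prize, since it cannot cause the punished bidder to win an item. Thus $k$ has no profitable deviation.

*Incentives in the main phase.* Every regular bidder who has not yet obtained her prize or consolation has continuation payoff $\theta$. A purchase in a contested round gains her exactly zero. An uncontested prize gains her $\theta$. If her prize is contested, she is ready, so her free consolation gains her $\theta$. In particular, the bidders who randomize are indifferent. A bidder who already holds her prize or consolation has zero marginal value for all remaining items.

After a unilateral deviation, the deviator's continuation payoff is $0$. It therefore suffices to show that her immediate gain is at most $\theta$.

At an uncontested prize, the owner gains at most $\theta$. Other regular bidders gain nothing, since the price is at least $1-\theta$. At a consolation, the owner's marginal value is at most $\theta$.

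At a contested prize, every regular bidder has marginal value at most $1$. So (4) handles all bidders who were told to abstain. The designated bidder of class $0$ has nothing to gain.

The designated bidder of class $c\ge1$ wins with a bid $b$ with probability at most $\Pr[Z\le b]/(1-q_c)$. Only bids $b<\alpha_c\le1-\theta$ can give her a positive gain. By (4) and $q_c\le\theta$, that gain is at most
$$(1-\theta-b)\cdot\frac{\theta}{(1-b)(1-\theta)}\ \le\ \theta.$$
The profile is therefore subgame perfect.

*Welfare.* Fix $K$ and $L$, and let $N\to\infty$. The classes of the winners of successive contested prizes are independent with distribution $(f_c)$. By the law of large numbers, it takes $(1-o(1))N$ such wins to exhaust some class of a generation, with probability tending to one.

Suppose a generation $g<L$ has $(1-o(1))N$ ready members. Then $(1-o(1))N$ of its prizes are contested, and each makes one new member of generation $g+1$ ready. By induction, in expectation only $o(N)$ prizes of generations $0,\dots,L-1$ are uncontested.

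The owner of a contested prize ends with value $\theta+a_i$. Every regular bidder ends with value at most $2$, and the enforcer with $4$. Hence
$$\mathrm{Opt}\ge LN\,(1+\mathbf E Z),\qquad \mathrm{Wel}\le LN\,(\theta+\mathbf E Z)+2N+o(N).$$
As $K\to\infty$, we have $\mathbf EZ\to\mathbf E Y_\theta=1-3\theta+\theta^2$, using $\ln\theta=\theta-2$. Letting $N$, then $L$, and then $K$ tend to infinity gives ratios approaching
$$\frac{2-3\theta+\theta^2}{1-2\theta+\theta^2}=\frac{2-\theta}{1-\theta}=\Gamma_0. \qquad ∎$$
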